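\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[The non-smooth Brezis-Oswald theorem]{The non-smooth Brezis-Oswald theorem\\ without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mosconi's classification of the non-negative critical points of
\[
J(v)=\int_\Omega H(Dv)-F(x,v)\,dx,
\]
for a convex, positively $p$-homogeneous and possibly non-differentiable $H$, under the Brezis-Oswald monotonicity condition on $\partial_tF$. Positivity, minimality and uniqueness all come from one Picone inequality, whose remainder is the midpoint convexity gap of $H$. The proof needs no $L^\infty$ bound, no continuity of critical points, no Harnack inequality and no Euler-Lagrange inclusion.
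\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brezis and Oswald \cite{BO} proved that, on a smooth bounded domain, the Dirichlet problem for $-\Delta u=f(x,u)$ has at most one non-trivial non-negative solution if $f(x,t)/t$ strictly decreases in $t$. D\'iaz and Sa\'a \cite{DS} obtained the analogue for the $p$-Laplacian. Mosconi \cite{M} showed that the result survives on rough domains, for non-differentiable energies and with no lower growth bound on $f$. He also described what happens when the monotonicity is not strict.

His proof first builds a regularity theory for critical points. The purpose of this note is to show that the theorem can be proved directly from the definition of critical point, using only convexity, the chain rule and the convergence theorems of integration.

\subsection{Main result}

Throughout, $p>1$ and $\Omega\subseteq\R^N$ is a connected open set of finite measure. Our standing assumptions are those of \cite[Theorem 5.3]{M}:
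\begin{itemize}
\item[i)] $H:\R^N\to[0,\infty[$ is convex, $H(t\,z)=t^p\,H(z)$ for $t>0$, and $H(z)>0$ for $z\ne0$;
\item[ii)] $f:\Omega\times\R\to\R$ is a Carath\'eodory function with $\sup_{|s|\le t}\|f(\cdot,s)\|_{L^\infty(\Omega)}<\infty$ for each $t>0$;
\item[iii)] for a.\,e.\ $x$, the function $g(x,t):=f(x,t)/t^{p-1}$ is non-increasing in $t>0$.
\end{itemize}
On the cone $W_+=\{v\in W^{1,p}_0(\Omega):v\ge0\}$ we consider
\[
J(v)=\int_\Omega H(Dv)-F(x,v)\,dx,\qquad F(x,t)=\int_0^tf(x,s)\,ds.
\]
Let $C_+(J)$ be the set of \emph{energy critical points} $u\in W_+\setminus\{0\}$ of $J$. These are the functions $u$ which minimise $v\mapsto\int_\Omega H(Dv)-f(x,u)\,v\,dx$, in the sense of Definition \ref{def}.

\begin{theorem}[Mosconi]\label{main}
Assume {\rm i), ii)} and {\rm iii)}.
\begin{enumerate}
\item Every $u\in C_+(J)$ is positive a.\,e.\ and minimises $J$ on $W_+$.
\item If $g(x,\cdot)$ is strictly decreasing for a.\,e.\ $x$, then $C_+(J)$ has at most one element.
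\item If $H$ is strictly convex, any two elements of $C_+(J)$ are proportional.
\item If $H$ is strictly convex, $f$ is independent of $x$ and $C_+(J)$ has at least two elements, then all of them are first Dirichlet positive eigenfunctions. That is, they minimise $\int_\Omega H(Dv)\,dx\big/\int_\Omega v^p\,dx$ on $W_+\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item This is the complete form \cite[Theorem 5.3]{M} of the main result of that paper. It contains \cite[Theorem 1.1]{M}, because a strictly convex, positively $p$-homogeneous $H$ cannot vanish along a ray.
\item Assertion (1) is obtained together with an explicit lower bound for $J(v)-J(u)$, see \eqref{excess}. The other assertions are read off from that bound.
\item Boundedness, continuity and everywhere positivity of critical points are separate results of \cite{M}. We neither use nor reprove them.
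\end{itemize}
\end{remark}

\subsection{Related results and motivations}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{M}, on which the concavity results of \cite{MRS} also rely. It has five stages: an $L^\infty$ bound by De Giorgi iteration; H\"older continuity through De Giorgi classes; a strong minimum principle through the DiBenedetto-Trudinger weak Harnack inequality; an Euler-Lagrange inclusion through the subdifferential calculus of integral functionals; and a Picone inequality. We dispense with the first four by keeping a remainder in the fifth.

Most of the ingredients have a history. The test function $v^p/u^{p-1}$ goes back to Picone for $p=2$ and underlies \cite{BO,DS,AH}. Replacing $u$ by $u+\eps$ on rough domains is a device of Lindqvist \cite{L}. Picone inequalities for convex homogeneous $H$ are in \cite{BF} when $H\in C^1$ and in \cite{M} in general, and their remainder for the $p$-Laplacian is studied in \cite{PTT}. Positivity almost everywhere is classically derived from Moser's logarithmic estimate \cite{Mo}; see \cite{BP} and \cite[Appendix A]{BF}. A ratio of the form $u/(u+v)$, as in Lemma \ref{ratio}, also appears in \cite{S} for a different uniqueness problem. From \cite{M} we take the scaling identity \eqref{euler}, the tangent inequality for $F$ expressed by \eqref{G}, and the iteration $g(s)=g(k^n s)$ in the proof of (4).

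Closest in spirit are the works that treat eigenvalue problems or power reactions under minimal regularity. Uniqueness of first eigenfunctions is proved by Kawohl, Lucia and Prashanth \cite{KLP} for differentiable $H$ and $L^1_{\rm loc}$ weights, and by Lucia and Schuricht \cite{LS} for non-differentiable $H$. For the Lane-Emden equation, Brasco, Prinari and Zagati \cite{BPZ} use hidden convexity and only a measure-theoretic minimum principle.

\subsection{Outline of the proof}

Everything rests on the midpoint gap
\begin{equation}\label{R}
R(z,w)=H(z)+H(w)-2\,H\Big(\frac{z+w}{2}\Big)\ge0.
\end{equation}
Perturbing a critical point $u$ in the direction $v^p/(u+\eps)^{p-1}$ gives
\begin{equation}\label{key}
\int_\Omega R\Big(\frac{v}{u+\eps}\,Du,Dv\Big)+\frac{f(x,u)}{(u+\eps)^{p-1}}\,\frac{v^p}{p}\,dx\le\int_\Omega H(Dv)\,dx
\end{equation}
for bounded $v\in W_+$. Only a one-sided derivative of $H$ is involved, so no subgradient has to be selected. Only the integrability of $f(\cdot,u)$ is needed, so $u$ may be unbounded.

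The remainder is then used twice. Since $R(z,w)$ controls $|z|^p$ up to a multiple of $|w|^p$, inequality \eqref{key} bounds $Du/u$ in $L^p_{\rm loc}$, and this replaces the Harnack inequality. Since $R$ vanishes only on the diagonal when $H$ is strictly convex, two critical points then satisfy $u\,Dv=v\,Du$. A single elementary lemma turns the first fact into positivity and the second into proportionality.

\subsection{Structure of the paper}

Section \ref{pre} contains two lemmas and the definition of critical point. Inequality \eqref{key} and positivity are proved in Section \ref{pos}, and Theorem \ref{main} in Section \ref{fin}.

\section{Preliminaries}\label{pre}

\subsection{Sobolev functions}

As $|\Omega|<\infty$, Poincar\'e's inequality holds in $W^{1,p}_0(\Omega)$. We use the standard chain rule: if $\Psi\in C^1(\R^2)$ has bounded gradient, $\Psi(0,0)=0$ and $u,v\in W^{1,p}_0(\Omega)$, then $\Psi(u,v)\in W^{1,p}_0(\Omega)$, with the usual formula for its gradient. The functions $\Psi$ below are of this kind after a cut-off outside the range of $(u,v)$.

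\begin{lemma}\label{ratio}
Let $u\in W_+\setminus\{0\}$ satisfy $|Du|\le h\,u$ a.\,e., where $0\le h\in L^1_{\rm loc}(\Omega)$. Then $u>0$ a.\,e., and every $v\in W_+$ with $u\,Dv=v\,Du$ a.\,e.\ is a constant multiple of $u$.
\end{lemma}

\begin{proof}
Take any such $v$ (for the first claim, take $v=0$) and set $w_\eps=u/(u+v+\eps)$. Then $0\le w_\eps\le1$ and
\[
|Dw_\eps|=\frac{\eps\,|Du|}{(u+v+\eps)^2}\le h\,\frac{\eps\,u}{(u+\eps)^2}.
\]
The right-hand side is at most $h$ and tends to $0$ a.\,e.\ as $\eps\downarrow0$, so $Dw_\eps\to0$ in $L^1_{\rm loc}(\Omega)$. Hence the pointwise limit $w$ of $w_\eps$ has zero distributional gradient, and is a.\,e.\ equal to a constant $c$ because $\Omega$ is connected. Now $w=0$ on $\{u=0\}$, while $w=u/(u+v)>0$ on the set $\{u>0\}$, which has positive measure. Therefore $c>0$, $u>0$ a.\,e.\ and $v=(1/c-1)\,u$.
\end{proof}

\subsection{Convex $p$-homogeneous functions}

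We write
\[
H'(z;y)=\lim_{t\downarrow0}\frac{H(z+t\,y)-H(z)}{t}.
\]
By convexity the quotient decreases as $t\downarrow0$, so the limit exists.

\begin{lemma}\label{gap}
Let $R$ be as in \eqref{R}. There is $C=C(H)$ such that, for all $z,w\in\R^N$ and $r\ge0$,
\begin{gather}
|z|^p\le C\,\big(R(z,w)+|w|^p\big),\label{coer}\\
R(r\,z,w)+\frac1p\,H'\big(z;\,p\,r^{p-1}\,w-(p-1)\,r^p\,z\big)\le H(w).\label{picone}
\end{gather}
\end{lemma}

\begin{proof}
The function $R(z,w)+|w|^p$ is continuous and positively $p$-homogeneous on $\R^{2N}$. It is positive away from the origin, since $R(z,0)=(1-2^{1-p})\,H(z)$. Taking its minimum on the unit sphere gives \eqref{coer}.

For $r=0$, inequality \eqref{picone} says that $H(w/2)\ge0$. For $r>0$, homogeneity gives $H'(z;r^{p-1}y)=H'(r\,z;y)$, so after renaming $r\,z$ as $z$ we may assume $r=1$. Put $m=(z+w)/2$ and $s=2\,p\,t/(1+t)$. Then
\[
z+t\,\big(p\,w-(p-1)\,z\big)=(1+t)\,\big((1-s)\,z+s\,m\big).
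\]
For small $t\ge0$ we have $s\in[0,1]$, and thus
\[
H\big(z+t\,(p\,w-(p-1)\,z)\big)\le(1+t)^p\,\big((1-s)\,H(z)+s\,H(m)\big).
\]
The two sides agree at $t=0$. Comparing their right derivatives there,
\[
H'\big(z;\,p\,w-(p-1)\,z\big)\le p\,\big(2\,H(m)-H(z)\big)=p\,\big(H(w)-R(z,w)\big).\qedhere
\]
\end{proof}

\subsection{Energy critical points}

Let $M=\sup_{0\le t\le1}\|f(\cdot,t)\|_{L^\infty(\Omega)}$. Comparing $g(x,t)$ with $g(x,1)$ we get, for a.\,e.\ $x$,
\begin{equation}\label{growth}
-M\,t^{p-1}\le f(x,t)\le M\quad\text{if }0\le t\le1,\qquad f(x,t)\le M\,t^{p-1}\quad\text{if }t\ge1.
\end{equation}
So $F(x,t)\le M\,(1+t^p)$ for $t\ge0$, and $J:W_+\to\ ]-\infty,\infty]$ is well defined. It is finite at $v$ exactly when $F(\cdot,v)\in L^1(\Omega)$.

The following is \cite[Definition 2.4]{M}, which originates in \cite{DM}, with the competitor written as $u+\varphi$.

\begin{defn}\label{def}
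A function $u\in W_+$ is an \emph{energy critical point} of $J$ if $J(u)<\infty$, $f(\cdot,u)\,u\in L^1(\Omega)$ and
\begin{equation}\label{crit}
\int_\Omega f(x,u)\,\varphi\,dx\le\int_\Omega H(Du+D\varphi)-H(Du)\,dx
\end{equation}
for every $\varphi\in W^{1,p}_0(\Omega)$ such that $f(\cdot,u)\,\varphi\in L^1(\Omega)$.
\end{defn}

Two consequences are immediate. First, choosing $\varphi=(t-1)\,u$, dividing by $t-1$ and letting $t\to1$ from both sides, we find
\begin{equation}\label{euler}
p\int_\Omega H(Du)\,dx=\int_\Omega f(x,u)\,u\,dx.
\end{equation}
Second, the function $b=M+|f(\cdot,u)|\,u$ is integrable, and
\begin{equation}\label{b}
|f(x,u)|\le b,\qquad\frac{f(x,u)}{(u+\eps)^{p-1}}\ge-b\qquad\text{for all }\eps>0.
\end{equation}
Indeed, both inequalities follow from \eqref{growth} where $u\le1$, and from $|f(x,u)|\le|f(x,u)|\,u$ where $u>1$. In particular, every bounded $\varphi\in W^{1,p}_0(\Omega)$ is admissible in \eqref{crit}.

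\section{Positivity}\label{pos}

\begin{proposition}\label{prop}
Every $u\in C_+(J)$ satisfies the hypothesis of Lemma \ref{ratio}, and so is positive a.\,e. Moreover, for every bounded $v\in W_+$,
\begin{equation}\label{key0}
\int_\Omega R\Big(\frac vu\,Du,Dv\Big)+g(x,u)\,\frac{v^p}{p}\,dx\le\int_\Omega H(Dv)\,dx,
\end{equation}
and both terms on the left are integrable.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and a bounded $v\in W_+$, and put $r=v/(u+\eps)$. The function $\varphi=v^p/(u+\eps)^{p-1}$ is bounded and lies in $W^{1,p}_0(\Omega)$, with
\[
D\varphi=p\,r^{p-1}\,Dv-(p-1)\,r^p\,Du.
\]
Use $t\,\varphi$ in \eqref{crit}, divide by $t$ and let $t\downarrow0$. The difference quotients of $H$ are integrable and decrease, so by monotone convergence and \eqref{picone}
\[
\int_\Omega f(x,u)\,\varphi\,dx\le\int_\Omega H'(Du;D\varphi)\,dx\le p\int_\Omega H(Dv)-R(r\,Du,Dv)\,dx.
\]
This is \eqref{key}. Combining it with \eqref{coer} and \eqref{b}, we obtain
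\[
\int_\Omega\Big(\frac{|Du|}{u+\eps}\Big)^p\,v^p\,dx\le C\int_\Omega H(Dv)+b\,v^p+|Dv|^p\,dx.
\]
The right-hand side is finite and independent of $\eps$, and $v$ can be any non-negative function in $C^\infty_c(\Omega)$. By monotone convergence, $h=\lim_{\eps\downarrow0}|Du|/(u+\eps)$ belongs to $L^p_{\rm loc}(\Omega)$. Since $|Du|\le h\,(u+\eps)$ for all $\eps>0$, we have $|Du|\le h\,u$ a.\,e. Lemma \ref{ratio} now gives $u>0$ a.\,e.

Finally, both terms on the left of \eqref{key} are bounded below by the integrable function $-b\,v^p$. Letting $\eps\downarrow0$, Fatou's lemma gives \eqref{key0} and the integrability of its terms.
\end{proof}

\section{Main result}\label{fin}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Assertion (1).} Let $u\in C_+(J)$, so that $u>0$ a.\,e.\ by Proposition \ref{prop}. For $t\ge0$ set
\begin{equation}\label{G}
\begin{split}
G(x,t)&=g(x,u)\,\frac{t^p-u^p}{p}-F(x,t)+F(x,u)\\
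&=\int_{u(x)}^t\big(g(x,u(x))-g(x,s)\big)\,s^{p-1}\,ds\ \ge\ 0,
\end{split}
\end{equation}
where the sign comes from iii). It suffices to show that
\begin{equation}\label{excess}
J(v)-J(u)\ge\int_\Omega R\Big(\frac vu\,Du,Dv\Big)+G(x,v)\,dx\qquad\text{for all }v\in W_+.
\end{equation}
For bounded $v$, this follows on subtracting from \eqref{key0} the identity \eqref{euler}, written as $\int_\Omega g(x,u)\,u^p/p\,dx=\int_\Omega H(Du)\,dx$.

For general $v$, apply the bounded case to $v_n=\min\{v,n\}$, $n\ge1$. We have $H(Dv_n)\le H(Dv)$, and $F(x,v)-F(x,v_n)\le M\,(v^p-v_n^p)$ by \eqref{growth}. Since $R,G\ge0$,
\[
\int_{\{v<n\}}R\Big(\frac vu\,Du,Dv\Big)+G(x,v)\,dx\le J(v_n)-J(u)\le J(v)-J(u)+M\int_\Omega v^p-v_n^p\,dx.
\]
Letting $n\to\infty$ proves \eqref{excess}.

\medskip
\emph{Assertions (2) and (3).} Let $u,v\in C_+(J)$. By (1) we have $J(u)=J(v)$, so both terms on the right of \eqref{excess} vanish a.\,e. The integrand in \eqref{G} is continuous and does not change sign between $u(x)$ and $v(x)$. Hence
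\begin{equation}\label{equal}
g(x,u)=g(x,v)\qquad\text{and}\qquad R\Big(\frac vu\,Du,Dv\Big)=0\qquad\text{a.\,e.\ in }\Omega.
\end{equation}
If $g(x,\cdot)$ is strictly decreasing, the first identity gives $u=v$. If $H$ is strictly convex, the second gives $v\,Du=u\,Dv$, and $v$ is a multiple of $u$ by Lemma \ref{ratio}.

\medskip
\emph{Assertion (4).} Let $u,v$ be any two distinct elements of $C_+(J)$. By (3), exchanging them if necessary, $v=k\,u$ with $0<k<1$. Then \eqref{equal} reads $g(u)=g(k\,u)$ a.\,e. Define
\[
\phi(s)=\min\{1,\,s,\,g(k\,s)-g(s)\}\quad\text{for }s>0,\qquad\phi(s)=0\quad\text{for }s\le0,
\]
and $\Phi(t)=\int_0^t\phi(s)\,ds$. The function $\phi$ is continuous, bounded and non-negative. So $\Phi(u)$ lies in $W^{1,p}_0(\Omega)$ and has gradient $\phi(u)\,Du=0$, whence $\Phi(u)=0$ a.\,e. This means that, for a.\,e.\ $x$, we have $g(k\,s)=g(s)$ for all $s\in\ ]0,u(x)]$. Iterating,
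\[
g(u(x))=\lim_{n\to\infty}g\big(k^n\,u(x)\big)=\lim_{s\downarrow0}g(s)=:\lambda.
\]
Thus $\lambda$ is finite and $g(u)=g(v)=\lambda$ a.\,e. Now \eqref{key0} gives
\[
\frac\lambda p\int_\Omega w^p\,dx\le\int_\Omega H(Dw)\,dx
\]
for all bounded $w\in W_+$, and by truncation for all $w\in W_+$. By \eqref{euler}, equality holds for $w=u$ and for $w=v$. Both therefore minimise the Rayleigh quotient on $W_+\setminus\{0\}$.
\end{proof}

\end{document}
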